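\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{topic}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Ss}{\mathcal S}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\FF}{\mathbf F}
\newcommand{\SO}{(\Ss,\OO)}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gpd}{\mathrm{Gpd}}
\newcommand{\Ex}{\operatorname{Ex}^{\infty}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Dw}{\operatorname{Dw}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
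\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title{Three-fold track categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Track categories, multiple groupoids, simplicially enriched
categories, congruences}

\begin{abstract}
We show that strict double groupoids model all homotopy types, and that
categories enriched in strict triple groupoids model all simplicially enriched
categories, with no truncation hypothesis. Neither dimension can be lowered.
In fact, every simplicially enriched category is represented by an ordinary
category with three congruences, and we determine exactly when two congruences
suffice.
\end{abstract}

\maketitle

\section*{Introduction}

A track category is a category enriched in groupoids, and it records the
$1$-types of the mapping spaces of a simplicially enriched category. In
\cite{BP1}, Blanc and Paoli took the next step. They showed that certain double
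groupoids, called two-typical, model $2$-types, and that categories enriched in
these model categories enriched in $2$-types. For individual spaces, Cegarra,
Heredia and Remedios obtained a similar result using double groupoids with a
filling condition \cite{CHR}.

Later work adds one groupoid direction for each further Postnikov stage, as do
Loday's $\mathrm{cat}^n$-groups \cite{Lo}. Thus weakly globular $n$-fold
groupoids represent all $n$-types, and a lax version of them has the same
homotopy category as $n$-types \cite{BP2} (see also \cite{Pa}). Enriching in
such models leads to the $n$-track categories of \cite{BP2,BP3}.

Here we determine how many directions are really needed. We keep the diagonal
nerve and the weak equivalences of \cite{BP1}, but allow all strict $k$-fold
groupoids. A category enriched in these will be called a \emph{$k$-fold track
category}.

\begin{topic}{Main results}
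The number of directions needed turns out to be bounded:
\begin{enumerate}
\item The diagonal nerve is an equivalence of homotopy theories from double
groupoids to all simplicial sets (Theorem \ref{tdouble}).
\item For each $k\geq3$, it is an equivalence of homotopy theories from
$k$-fold track categories to all simplicially enriched categories (Theorem
\ref{tmain}).
\item Statement (b) is false for $k=2$. In a two-fold track category, the
component of each identity map is a $2$-type (Theorem \ref{tobstr}).
\item The models in (b) can be taken to be ordinary categories with $k$
congruences. Two congruences suffice for a given simplicially enriched category
if and only if the component of each identity map is contractible (Theorem
\ref{tcong}).
\end{enumerate}
Consequently, for $n\leq\infty$, all categories enriched in $n$-types are
represented by $k$-fold track categories exactly when $k\geq\min(n,3)$.

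In \cite{BP1} one passes from spaces to enriched categories by means of a
functor which preserves products. Such a functor requires $n$ directions for
$n$-types (Remark \ref{rproducts}). The functor we construct for (b) is only
lax monoidal, which is enough for a change of enrichment.

Our models are in general not weakly globular, since weakly globular $k$-fold
groupoids are $k$-types. We do not construct Quillen model structures, and we
do not treat the cohomological part of \cite{BP1}. For general two-fold track
categories, (c) gives a necessary condition for representability and (d) a
sufficient one; we do not determine the exact class.
\end{topic}

\begin{topic}{Related work}
When arrows need not be invertible, results like (a) and (b) are known:
categories and $k$-fold categories model all homotopy types \cite{Th,FP}, and
$2$-categories model all simplicially enriched categories \cite{Pv}. The double
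groupoids used for (a) come from Dowker's complexes of a relation \cite{Do}.
Lemma \ref{ldowker} is a form of the rectangle construction of \cite{BS,BFS}
(see \cite{dS} for relations of higher order), so the mere existence of a
double groupoid of any given homotopy type is implicit in those papers. What we
add in (a) is the comparison with an arbitrary double groupoid. Other borrowed
ideas are credited where they are used.
\end{topic}

\begin{topic}{Notation and conventions}\label{snot}
We write $\Ss$ for simplicial sets and $\Ex$ for Kan's fibrant replacement.
Contractible means weakly contractible. An \emph{$\SO$-category} is a
simplicially enriched category with object set $\OO\neq\emptyset$. Maps of such
categories fix the objects, and weak equivalences are defined on mapping spaces
\cite{DK}. For such an $X$, the category of components is $\pi_0X$, and the
\emph{identity components} are the components of the vertices
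$\Id_a\in X(a,a)$.

A functor preserving weak equivalences is an \emph{equivalence of homotopy
theories} if there is such a functor in the opposite direction, and both
composites are joined to the identity by zigzags of natural weak equivalences.
It then induces equivalences of the ordinary and of the simplicial
localizations.

We often use the fact that a map of multisimplicial sets induces a weak
equivalence of diagonals if it is a weak equivalence in one variable for all
values of the others \cite[IV, \S1]{GJ}.
\end{topic}

\begin{topic}{Organization}
Section \ref{csym} sets up multiple groupoids and gives a method for mapping
into them. Section \ref{cdouble} treats individual homotopy types, and Section
\ref{ctrack} treats enriched categories. The obstruction in dimension two is
found in Section \ref{cobstr}, and categories with congruences are studied in
Section \ref{ccong}. Two technical proofs are deferred to the appendices.
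\end{topic}

\section{Symmetric sets and multiple groupoids}\label{csym}

The vertices of a simplex in the nerve of a groupoid can be permuted, and we
shall make constant use of this.

\begin{defn}
Let $\FF$ be the category of nonempty finite sets, and $\ast$ a singleton. A
\emph{symmetric set} is a presheaf on $\FF$. These form a category $\Sym$, and
restriction to $\Delta$ gives a functor $u:\Sym\to\Ss$. Weak equivalences,
components and homotopy groups of symmetric sets are defined by means of $u$.
We write $EA$ for the presheaf represented by $A$. Then $uEA$ is the nerve of
the indiscrete groupoid on $A$, so it is contractible.
\end{defn}

\begin{topic}{Simplicial complexes}\label{scomplex}
We regard a simplicial complex $K$ as a symmetric set: $K(A)$ consists of the
functions from $A$ to the vertices of $K$ whose image is a simplex. These are
precisely the symmetric sets whose elements are determined by their vertices.
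Products of complexes are always taken in $\Sym$.

A partial order on the vertices which is total on each simplex determines the
usual simplicial set $K^<\subseteq uK$. Now $K$ is glued from the $E\tau$, as
$\tau$ runs over the simplices, in the same pattern in which $K^<$ is glued
from standard simplices. Hence
\[
\Hom_{\Sym}(K,X)\cong\Hom_{\Ss}(K^<,uX),
\]
and $K^<\to uK$ is a weak equivalence by the gluing lemma.
\end{topic}

For $Y\in\Ss$, define $RY\in\Sym$ by $RY(A):=\Hom(uEA,\Ex Y)$. The functor $R$
preserves finite products and coproducts. The following is standard (compare
\cite{JT}).

\begin{lemma}\label{lR}
There are natural weak equivalences $uRY\to\Ex Y$ for $Y\in\Ss$, and
$X\to RuX$ for $X\in\Sym$.
\end{lemma}

\begin{proof}
The first map is restriction along $\Delta[n]\subseteq uE[n]$. Let
$\partial E[n]$ be the boundary complex of $E[n]$. By \S\ref{scomplex}, the
inclusion $\Delta[n]\cup u\partial E[n]\subseteq uE[n]$ is a weak equivalence.
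As $\Ex Y$ is a Kan complex, $uRY\to\Ex Y$ is therefore a trivial fibration.
The second map sends $x:EA\to X$ to the composite $uEA\to uX\to\Ex uX$.
Following it by the first map gives the weak equivalence $uX\to\Ex uX$.
\end{proof}

The nerve of a groupoid $\Gamma$ is the symmetric set for which $\Gamma(A)$ is
the set of functors from the indiscrete groupoid on $A$ to $\Gamma$. Such a
functor can be prescribed freely on any spanning tree of $A$. In particular,
\begin{equation}\label{eglue}
\Gamma(A\sqcup B)\text{ is the fiber product over }\Gamma(A)
\text{ of the sets }\Gamma(A\sqcup\{b\}),\ b\in B.
\end{equation}

\begin{defn}
We identify a \emph{$k$-fold groupoid} with its multiple nerve. This is a
presheaf $G$ on $\FF^k$ which is the nerve of a groupoid in each variable
separately. The category of $k$-fold groupoids is denoted by $\Gpd^k$.

For any presheaf $G$ on $\FF^k$, put $\delta G(A):=G(A,\dots,A)$. The
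\emph{diagonal nerve} is $\N G:=u\delta G$, and a map $f$ is a \emph{weak
equivalence} if $\N f$ is one. For $k=2$ these are the notions used in
\cite{BP1}.
\end{defn}

The \emph{\v Cech nerve} of a function $p:V\to V'$ assigns to $A$ the set of
functions $A\to V$ which land in one fiber of $p$. It is the nerve of an
equivalence relation. Call a map $W\to W'$ of presheaves on $\FF^k$ a
\emph{cover in the $i$-th variable} if $W'$ is constant in that variable and,
for all values of the others, $W$ is the \v Cech nerve of a surjection onto
$W'$. By \S\ref{snot}, a cover is a weak equivalence.

\begin{defn}\label{drel}
A set $V$ with equivalence relations $\sim_1,\dots,\sim_k$ determines a
$k$-fold groupoid. Its value on $(A_1,\dots,A_k)$ is the set of functions
$r:\prod_iA_i\to V$ such that $r(a)\sim_ir(a')$ whenever $a$ and $a'$ differ
only in the $i$-th coordinate. We call such $k$-fold groupoids
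\emph{relational}.
\end{defn}

We next explain how to construct maps into an arbitrary $k$-fold groupoid. Let
$k\geq2$, and write objects of $\FF^k$ as $(A,B_2,\dots,B_k)$. Let
$B_2*\dots*B_k$ be the poset $\coprod_iB_i$ in which $b<b'$ if and only if
$b\in B_i$ and $b'\in B_j$ with $i<j$.

\begin{defn}
A \emph{framing} of $H\in\Gpd^k$ in a symmetric set $X$ assigns an element
$y_\sigma(h)\in X(A\sqcup\sigma)$ to each $h\in H(A,B_2,\dots,B_k)$ and each
chain $\sigma\subseteq B_2*\dots*B_k$, including the empty one. These elements
must be compatible with restriction to subchains, and natural in
$A,B_2,\dots,B_k$. In particular, $y_\emptyset$ defines a map $\delta H\to X$.
\end{defn}

\begin{prop}\label{pframe}
Let $G,H\in\Gpd^k$. A framing of $H$ in $\delta G$ determines a map
$\theta:H\to G$ such that $\N\theta$ is homotopic to $uy_\emptyset$. It is
natural for pairs of maps $H\to H'$, $G\to G'$ which respect the framings.
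\end{prop}

\begin{proof}
For a chain $\sigma$, the set $\sigma_i:=\sigma\cap B_i$ has at most one
element. Applying \eqref{eglue} in each of the last $k-1$ variables gives
\[
G(A,A\sqcup B_2,\dots,A\sqcup B_k)\cong
\lim_\sigma G(A,A\sqcup\sigma_2,\dots,A\sqcup\sigma_k),
\]
where the limit is over all chains. Given $h$, restrict
$y_\sigma(h)\in G(A\sqcup\sigma,\dots,A\sqcup\sigma)$ to
$(A,A\sqcup\sigma_2,\dots,A\sqcup\sigma_k)$. These restrictions are compatible,
so they define an element $\Theta(h)$ of the left-hand side, natural in all the
data. Its restriction to $(A,\dots,A)$ is $y_\emptyset(h)$. Let $\theta(h)$ be
its restriction to $(A,B_2,\dots,B_k)$.

Now let $A=B_2=\dots=B_k=[n]$. For $\lambda:[n]\to[1]$, let
$s_\lambda:[n]\to[n]\sqcup[n]$ send $j$ to its first copy if $\lambda(j)=0$,
and to its second copy otherwise. Then
\[
(h,\lambda)\longmapsto(\Id,s_\lambda,\dots,s_\lambda)^*\Theta(h)
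\]
is a simplicial map $\N H\times\Delta[1]\to\N G$, and its two ends are
$uy_\emptyset$ and $\N\theta$.
\end{proof}

\section{Double groupoids and homotopy types}\label{cdouble}

Relational double groupoids are closely tied to simplicial complexes.

\begin{defn}\label{ddowker}
The \emph{Dowker complex} $\Dw G$ of a relational double groupoid $G$ has the
$\sim_2$-classes as vertices. A nonempty finite set of these is a simplex if
some $\sim_1$-class meets all of them. The functor $\Dw$ preserves finite
products.

For a simplicial complex $K$, let $DK$ be the relational double groupoid on the
set of pairs $(v,\tau)$, with $\tau$ a simplex and $v\in\tau$. Here $\sim_1$ is
equality of $\tau$ and $\sim_2$ is equality of $v$. An element of $DK(A,B)$
thus consists of vertices $(v_a)_{a\in A}$ and simplices $(\tau_b)_{b\in B}$
with $v_a\in\tau_b$ for all $a$ and $b$. Clearly $\Dw DK=K$.
\end{defn}

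\begin{lemma}\label{ldowker}
For relational $G\in\Gpd^2$ there is a natural weak equivalence
$\delta G\to\Dw G$.
\end{lemma}

\begin{proof}
Taking $\sim_2$-classes gives a surjection $G(A,\ast)\to(\Dw G)(A)$, and
$G(A,-)$ is its \v Cech nerve.
\end{proof}

\begin{thm}\label{tdouble}
The functor $\N:\Gpd^2\to\Ss$ is an equivalence of homotopy theories. So is its
restriction to relational double groupoids.
\end{thm}

\begin{proof}
For $Y\in\Ss$, the last vertex map from the nerve of the category of simplices
$\Delta/Y$ to $Y$ is a weak equivalence \cite[\S18.9]{Hi}. The double
subdivision of a small category is a poset, and its natural projection to that
category is a weak equivalence on nerves \cite{dH}. Let $K_Y$ be the order
complex of the double subdivision of $\Delta/Y$. We then have a natural weak
equivalence $K_Y^<\to Y$. Put $\Psi Y:=DK_Y$. By Lemma \ref{ldowker} and
\S\ref{scomplex} there are natural weak equivalences
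\[
\N\Psi Y\longrightarrow uK_Y\longleftarrow K_Y^<\longrightarrow Y.
\]
In particular, $\Psi$ preserves weak equivalences.

Now let $Y=\N G$. By \S\ref{scomplex}, the map $K_Y^<\to u\delta G$ extends
uniquely to a map $f:K_Y\to\delta G$, which is a weak equivalence. For
$h=((v_a),(\tau_b))$ in $DK_Y(A,B)$, put
\[
y_\emptyset(h):=f\bigl((v_a)_{a\in A}\bigr),\qquad
y_{\{b\}}(h):=f\bigl((v_a)_{a\in A},\ \max\tau_b\bigr).
\]
The second formula makes sense because all the listed vertices lie in $\tau_b$.
This is a framing, and it is natural in $G$ since monotone maps preserve maxima
of finite chains. The map $y_\emptyset$ is the composite weak equivalence
$\delta DK_Y\to K_Y\to\delta G$. Proposition \ref{pframe} therefore gives a
natural weak equivalence $\Psi\N G\to G$.
\end{proof}

\section{Three-fold track categories}\label{ctrack}

We now turn to enriched categories, for which a different construction is
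needed.

\begin{defn}
A \emph{$k$-fold track category} is a small category enriched in
$(\Gpd^k,\times)$. Since $\N$ preserves products, such a category $\G$ with
object set $\OO$ has a nerve $\N\G$, which is an $\SO$-category. Weak
equivalences are defined by means of $\N$. We say that $\G$ \emph{represents}
any $\SO$-category weakly equivalent to $\N\G$.

A \emph{congruence} on a category is an equivalence relation on each set of
morphisms, compatible with composition. A category enriched in relational
$k$-fold groupoids is thus the same as a category with $k$ congruences.
\end{defn}

For the rest of this section let $k\geq3$.

\begin{defn}\label{dphi}
Let $I^m:=\{0,1\}^m$ for $m\geq0$, with the distinguished point
$0=(0,\dots,0)$. For $X\in\Sym$, let $\C_X$ be the category whose objects are
the pairs $c=(m,x)$ with $x\in X(I^m)$. A morphism $(m,x)\to(m',x')$ is an
arbitrary function $\phi:I^m\to I^{m'}$ with $\phi^*x'=x$. Write $|c|:=I^m$ and
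$x_c:=x$.

Let $\Phi X(A,B_2,\dots,B_k)$ be the set of pairs $(F,t)$, where
\[
F:B_2*\dots*B_k\longrightarrow\C_X
\]
is a functor and $t=(t_b:A\to|Fb|)_b$ is a cone from $A$ to the diagram of sets
$|F|$.

Since $k\geq3$, the poset $B_2*\dots*B_k$ is connected. Hence the element
\[
\varepsilon(F,t):=t_b^*x_{Fb}\in X(A)
\]
does not depend on $b$, and we obtain a natural map
$\varepsilon:\delta\Phi X\to X$.
\end{defn}

\begin{prop}\label{pphi}
The presheaf $\Phi X$ is a relational $k$-fold groupoid, and $\varepsilon$ is a
weak equivalence.
\end{prop}

\begin{proof}
An element of $V:=\Phi X(\ast,\dots,\ast)$ is a string $c_2\to\dots\to c_k$ in
$\C_X$ with compatible points $t_j\in|c_j|$. Declare two elements
$\sim_1$-equivalent if their strings agree. For $j\geq2$, declare them
$\sim_j$-equivalent if they agree after omitting $c_j$ and $t_j$ (and composing
the arrows through $c_j$).

Let $r:A\times B_2\times\dots\times B_k\to V$ be as in Definition \ref{drel}.
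Changing one coordinate at a time, we see that in $r(a,b_2,\dots,b_k)$ the
object $c_j$ depends only on $b_j$, the arrow $c_j\to c_l$ only on $(b_j,b_l)$,
and the point $t_j$ only on $(a,b_j)$. So $r$ is the same as a pair $(F,t)$.
This proves the first claim.

For $2\leq j\leq k+1$, let $W^j(A,B_j,\dots,B_k)$ be the set of triples
$(\xi,F,t)$, where $\xi\in X(A)$, $F:B_j*\dots*B_k\to\C_X$ is a functor, and
$t$ is a cone from $A$ to $|F|$ with $t_b^*x_{Fb}=\xi$ for all $b$. Regard
$W^j$ as a presheaf on $\FF^k$, constant in the missing variables. Then
$\varepsilon$ is the diagonal of the composite of the forgetful maps
\[
\Phi X=W^2\longrightarrow W^3\longrightarrow\dots\longrightarrow W^{k+1}=X.
\]
We show that $W^j\to W^{j+1}$ is a cover in the variable $B_j$. Distinct
elements of $B_j$ are incomparable, so in this variable $W^j$ is the \v Cech
nerve of
\[
W^j(A,\ast,B_{j+1},\dots,B_k)\longrightarrow W^{j+1}(A,B_{j+1},\dots,B_k).
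\]
Let $(\xi,F,t)$ lie in the target. Choose an injection $\iota:A\to I^m$ and a
retraction $\rho$ of it. The object $c=(m,\rho^*\xi)$, the arrows
$t_b\rho:c\to Fb$, and the function $\iota:A\to|c|$ form a preimage. So the map
is surjective, as required.
\end{proof}

The proof shows that $X$ itself is recovered from $\Phi X$ by applying $\pi_0$
successively in the directions $2,\dots,k$.

\begin{prop}\label{pmonoidal}
The functor $\Phi:\Sym\to\Gpd^k$ is lax monoidal for the cartesian products,
and $\varepsilon$ is monoidal. Moreover, there is a monoidal natural weak
equivalence $\theta:\Phi\delta G\to G$ for $G\in\Gpd^k$.
\end{prop}

\begin{proof}
Identify $I^m\times I^n$ with $I^{m+n}$ by concatenation. Define
$\otimes:\C_X\times\C_{X'}\to\C_{X\times X'}$ on objects by
\[
(m,x)\otimes(n,x'):=\bigl(m+n,\ (\mathrm{pr}_1^*x,\mathrm{pr}_2^*x')\bigr),
\]
and on arrows by the product of functions. This is strictly associative, and
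the object $(0,\ast)$ over the terminal symmetric set is a strict unit. The
maps
\[
\mu:\Phi X\times\Phi X'\to\Phi(X\times X'),\qquad
\bigl((F,t),(F',t')\bigr)\mapsto\bigl(F\otimes F',(t,t')\bigr),
\]
together with the constant functor at $(0,\ast)$, therefore make $\Phi$ lax
monoidal.

We define a framing of $\Phi X$ in $X$ with $y_\emptyset=\varepsilon$. Given
$(F,t)$ and a chain $\sigma$ with largest element $b$, let
$t_\sigma:A\sqcup\sigma\to|Fb|$ be $t_b$ on $A$, and let it send $b'\in\sigma$
to the image of $0\in|Fb'|$ under $Fb'\to Fb$. Put
\[
y_\sigma(F,t):=t_\sigma^*x_{Fb}.
\]
If $\sigma'\subseteq\sigma$ has largest element $b'$, the restriction of
$t_\sigma$ to $A\sqcup\sigma'$ is $t_{\sigma'}$ followed by $Fb'\to Fb$. This
arrow pulls $x_{Fb}$ back to $x_{Fb'}$, so $y_\sigma$ restricts to
$y_{\sigma'}$. It also restricts to $y_\emptyset$, and it is natural in
$A$, the $B_i$ and $X$.

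For $X=\delta G$, Proposition \ref{pframe} gives a natural map
$\theta:\Phi\delta G\to G$ with $\N\theta$ homotopic to $u\varepsilon$. It is a
weak equivalence by Proposition \ref{pphi}.

Finally, the distinguished point of $I^m\times I^n$ is $(0,0)$, so
$y_\sigma(\mu(h,h'))=(y_\sigma(h),y_\sigma(h'))$ for every $\sigma$. For
$\sigma=\emptyset$ this says that
$\varepsilon\mu=\varepsilon\times\varepsilon$. It also says that the element
$\Theta(\mu(h,h'))$ in the proof of Proposition \ref{pframe} is
$(\Theta(h),\Theta(h'))$, so that $\theta\mu=\theta\times\theta$. The unit
conditions hold because the unit objects are terminal.
\end{proof}

\begin{thm}\label{tmain}
For $k\geq3$, the functor $\N$ is an equivalence of homotopy theories from
$k$-fold track categories with object set $\OO$ to $\SO$-categories. An inverse
is obtained by applying $\Phi R$ to each mapping space. The same holds for
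categories with $k$ congruences in place of $k$-fold track categories.
\end{thm}

\begin{proof}
The functor $\Phi R:\Ss\to\Gpd^k$ is lax monoidal and has relational values.
By Lemma \ref{lR} and Proposition \ref{pphi}, both $R$ and $\Phi$ preserve weak
equivalences. Together with Proposition \ref{pmonoidal}, these results give
natural weak equivalences
\begin{gather*}
\N\Phi RY\xrightarrow{\ u\varepsilon\ }uRY\longrightarrow\Ex Y
\longleftarrow Y,\\
\Phi R\N G=\Phi Ru\delta G\longleftarrow\Phi\delta G\xrightarrow{\ \theta\ }G.
\end{gather*}
All of them are monoidal. This was shown for $\varepsilon$ and $\theta$, and
each of the others is a natural transformation between functors preserving
finite products, or the image of one under $\Phi$.

Lax monoidal functors induce functors on enriched categories, and monoidal
transformations induce natural transformations which fix the objects. The two
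zigzags therefore pass to enriched categories. If $G$ is relational, so are all
terms of the second zigzag.
\end{proof}

\begin{remark}
The same zigzags show that $\N:\Gpd^k\to\Ss$ is an equivalence of homotopy
theories. They also prove Theorem \ref{tmain} for varying object sets, with the
Dwyer--Kan equivalences as weak equivalences. For every $n$, the theorem
restricts to an equivalence between the full subcategories in which all mapping
spaces are $n$-types.
\end{remark}

\begin{remark}\label{rproducts}
One cannot replace $\Phi R$ by a functor which preserves products. Indeed, let
$Q$ be a functor from fibrant $n$-types to $\Gpd^l$ which preserves finite
products, with $\N QY\simeq Y$ for all $Y$. Then $QK(\mathbb Z,n)$ is an
$l$-fold simplicial abelian group which is the nerve of a groupoid in each
direction. Its normalization in each direction vanishes above degree $1$. By
the Eilenberg--Zilber theorem its diagonal is an $l$-type, so $n\leq l$.
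\end{remark}

\section{Identity components of two-fold track categories}\label{cobstr}

We now show that Theorem \ref{tdouble} has no enriched analogue. The first step
is to simplify a double groupoid without losing its higher homotopy groups.

\begin{defn}
Following \cite{HL}, a symmetric set $L$ is called a \emph{partial groupoid}
if, whenever $|A|\geq2$, an element of $L(A)$ is determined by its restrictions
to the edges of any one spanning tree of $A$. Every simplicial complex is a
partial groupoid.
\end{defn}

The next result is a homotopical counterpart of the description of a double
groupoid as an extension by a bundle of abelian groups in \cite{AN}.

\begin{prop}\label{ppartial}
There are functors $G\mapsto G'$ from $\Gpd^2$ to itself, and $G\mapsto LG$
from $\Gpd^2$ to partial groupoids, both preserving finite products, and
natural maps
\[
\delta G\longleftarrow\delta G'\longrightarrow LG.
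\]
The first map is a weak equivalence, and the second is injective on $\pi_i$ for
all $i\geq3$ and all base points.
\end{prop}

\begin{proof}
Call the first variable horizontal and the second vertical. With
$B_+:=B\sqcup\ast$, put
\[
G'(A,B):=G(A,B)\times_{G(\ast,B)^A}G(\ast,B_+)^A.
\]
For fixed $B$, this is the groupoid obtained by pulling back $G(-,B)$ along the
surjection $G(\ast,B_+)\to G(\ast,B)$ onto its objects. Hence $G'\to G$ is a
weak equivalence. By \eqref{eglue}, $B\mapsto G(\ast,B_+)$ is a \v Cech nerve.
So $G'(A,-)$ is a fiber product of groupoids, $G'$ is a double groupoid, and
$G'(\ast,-)$ is an equivalence relation.

Write $\Gamma_A$ for the groupoid $G'(A,-)$, and set $LG(A):=\pi_0\Gamma_A$.
For a spanning tree of $A$, the groupoid $\Gamma_A$ is the limit of the
groupoids $\Gamma_e$ attached to its edges and the copies of $\Gamma_\ast$
attached to its vertices. Parallel arrows of $\Gamma_\ast$ are equal, so
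$\Gamma_A\to\prod_e\Gamma_e$ is fully faithful when $|A|\geq2$. It is then
injective on components, and $LG$ is a partial groupoid.

It remains to find the homotopy fibers of $\N G'\to uLG$. Represent a simplex
$\Delta[n]\to uLG$ by $z\in G'([n],\ast)$, with vertices $z_s$ and horizontal
arrows $z_{st}:z_s\to z_t$. The pullback of $\N G'$ to $\Delta[n]$ is the
diagonal nerve of the simplicial groupoid
\[
[p]\longmapsto\coprod_{\phi\in\Delta[n]_p}
\bigl(\text{the component of }\phi^*z\text{ in }\Gamma_{[p]}\bigr).
\]
Up to weak equivalence we may replace each component by the group
$\Aut(\phi^*z)$. An element of this group is a family of squares
$(\alpha_{st})_{s,t\in[p]}$, functorial for horizontal composition, in which
$\alpha_{st}$ has top and bottom $z_{\phi(s)\phi(t)}$. Its vertical sides are
identities, since $\Gamma_\ast$ has no other automorphisms.

Let $M$ be the set of squares whose four sides are identities of $z_0$. By the
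interchange law, the two compositions agree on $M$ and make it an abelian
group. Compose $\alpha_{st}$ horizontally with the identity squares of
$z_{0\phi(s)}$ and $z_{\phi(t)0}$. This identifies $\Aut(\phi^*z)$ with the
group of $p$-simplices of the nerve of $M$, naturally in $\phi$.

Thus the pullback contains $\Delta[n]\times K(M,2)$, and the inclusion is a
weak equivalence after any base change $\Delta[m]\to\Delta[n]$. So every map
between simplices of $uLG$ induces a weak equivalence between the pullbacks
over them. By Quillen's lemma \cite[IV, \S5]{GJ}, these pullbacks are then the
homotopy fibers. They are $2$-types, and the claim follows from the long exact
sequence.
\end{proof}

Let $J$ be the simplicial complex with vertices $0,\dots,N$ and edges
$\{j-1,j\}$. The simplices of $J^i$ are the sets of lattice points contained in
a unit cube. Let $\partial J^i$ be the union of the $2i$ faces of $J^i$. The
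simplicial subset $(J^<)^i\subseteq uJ^i$ has realization $[0,N]^i$. Hence a
map $(J^i,\partial J^i)\to(L,x)$ in $\Sym$ defines an element of $\pi_i(L,x)$.

\begin{lemma}\label{lgrid}
For any symmetric set $L$ and $i\geq1$, every element of $\pi_i(L,x)$ arises in
this way for some $N$.
\end{lemma}

The proof is in Appendix A. For simplicial complexes, compare \cite{Gr}.

\begin{prop}\label{pswindle}
Let $L$ be a monoid in partial groupoids. Then $\pi_i(L,1)=0$ for $i\geq2$. If
$L$ is a simplicial complex, then also $\pi_1(L,1)=0$.
\end{prop}

\begin{proof}
\textbf{Step I.} Let $\Omega$ be a monoid in $\Sym$ in which every edge with
equal endpoints is degenerate. We claim that $\pi_1(\Omega,1)=0$.

Edges can be reversed, so any class $\gamma$ is represented by a sequence of
edges $e_j:x_{j-1}\to x_j$, for $1\leq j\leq N$, with $x_0=x_N=1$. The product
$e_1\cdots e_N$ in the monoid is an edge from $x_0\cdots x_{N-1}$ to
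$x_1\cdots x_N$. These vertices are equal, so the edge is degenerate.

The product of $\Omega$ makes its fundamental groupoid strict monoidal. In this
groupoid put $p_j:=e_j\circ\dots\circ e_1$, so that $p_0=\Id_1$ and
$p_N=\gamma$, and put $q:=p_1\otimes\dots\otimes p_{N-1}$. Then
\[
q=(e_1\otimes\dots\otimes e_N)\circ(p_0\otimes\dots\otimes p_{N-1})
=p_1\otimes\dots\otimes p_N=q\otimes\gamma=q\circ\gamma .
\]
Hence $\gamma$ is trivial. Taking $\Omega=L$ proves the last assertion.

\textbf{Step II.} Let $i\geq2$, and use Lemma \ref{lgrid} to represent a class
in $\pi_i(L,1)$ by $\gamma:(J^i,\partial J^i)\to(L,1)$. Let $\Omega(A)$ be the
set of maps $J^{i-1}\times EA\to L$ which are constant at $1$ on
$\partial J^{i-1}\times EA$. Then $\Omega$ is a monoid in $\Sym$, and $\gamma$
is an edge loop in $\Omega$ based at $1$. By evaluation, a null-homotopy of
this loop gives a null-homotopy of $\gamma$ relative to the boundary of the
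cube. So it suffices to check the hypothesis of Step I.

Let $e:J^{i-1}\times E\{0,1\}\to L$ be an edge of $\Omega$ with both ends equal
to $f$, and let $e'$ be the degenerate edge on $f$. They agree on
$\{v\}\times\{0,1\}$ for each vertex $v$ of $\partial J^{i-1}$, which is
nonempty. Suppose they agree on $\{v\}\times\{0,1\}$, and let $w$ be adjacent
to $v$. They then agree along the path
\[
(w,0),\ (v,0),\ (v,1),\ (w,1),
\]
which is a spanning tree of the simplex $\{v,w\}\times\{0,1\}$. So they agree
on this simplex, and in particular on $\{w\}\times\{0,1\}$. By connectedness
they agree on $\{v\}\times\{0,1\}$ for every $v$. For any simplex $\tau$ of
$J^{i-1}$ they also agree on $\tau\times\{0\}$, and hence on a spanning tree of
$\tau\times\{0,1\}$. Thus $e=e'$.
\end{proof}

\begin{thm}\label{tobstr}
If $\G$ is a two-fold track category, the identity components of $\N\G$ are
$2$-types. If $\G$ is a category with two congruences, they are contractible.
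\end{thm}

\begin{proof}
The double groupoid $G=\G(a,a)$ is a monoid. By Proposition \ref{ppartial}, so
is $LG$, and $\pi_i(\N G,\Id_a)$ injects into $\pi_i(LG,1)$ for $i\geq3$. The
latter group vanishes by Proposition \ref{pswindle}. If $G$ is relational, then
$\Dw G$ is a monoid in simplicial complexes, and we apply Lemma \ref{ldowker}
and Proposition \ref{pswindle}.
\end{proof}

\begin{cor}
Let $k\geq1$ and $0\leq n\leq\infty$. Every $\SO$-category enriched in
$n$-types is represented by a $k$-fold track category if and only if
$k\geq\min(n,3)$.
\end{cor}

\begin{proof}
For $k\geq3$ use Theorem \ref{tmain}. For $k=2$ and $n\leq2$ the required
models are constructed in \cite{BP1}, and for $k=1$ and $n\leq1$ they are given
by fundamental groupoids. Conversely, let $k\leq2$ and $n>k$. Consider an
$\SO$-category with the simplicial group $K(\mathbb Z,k+1)$ as an endomorphism
monoid. It has no model for $k=2$ by Theorem \ref{tobstr}, and none for $k=1$
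because groupoids are $1$-types.
\end{proof}

\begin{remark}
If $\pi_0X$ is a groupoid, each component of each mapping space of $X$ is
weakly equivalent to an identity component. Such an $X$ is therefore
represented by a two-fold track category if and only if it is enriched in
$2$-types. In this case the range obtained in \cite{BP1} is the best possible,
whichever double groupoids one allows.
\end{remark}

\section{Categories with congruences}\label{ccong}

We finish by proving the converse of the second part of Theorem \ref{tobstr}.
From now on composition is written from left to right, as concatenation. The
\emph{class} of a simplex of a mapping space of $X$ is its image in $\pi_0X$. A
component of a mapping space is \emph{invertible} if it is an isomorphism in
$\pi_0X$.

\begin{prop}\label{pcollapse}
An $\SO$-category with contractible identity components is weakly equivalent to
one in which every invertible component is a single point.
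\end{prop}

The proof is in Appendix B.

\begin{prop}\label{pcomplex}
Let $X$ be a category enriched in $\Sym$, with object set $\OO$, in which every
invertible component is a point. Then there is a weak equivalence
$\varphi:K\to X$, where $K$ is enriched in simplicial complexes.
\end{prop}

\begin{proof}
We construct categories $K_0\subseteq K_1\subseteq\cdots$ enriched in
simplicial complexes, with compatible functors $\varphi:K_n\to X$. The vertices
of $K_n$ will be the composable words in certain letters of stage at most $n$.
We begin with $K_0$, which has only the empty words.

\textbf{Step I: letters and alignments.} Given $K_n$, a \emph{cell of stage
$n+1$} consists of objects $a,b\in\OO$, a finite simplicial complex $Z$ with
vertices in $\mathbb N$, a full subcomplex $Z'$ (possibly empty), and maps
\[
f:Z'\to K_n(a,b),\qquad g:Z\to X(a,b),\qquad\text{with }\varphi f=g|_{Z'}.
\]
For each cell, each vertex $z$ of $Z$ gives a new \emph{letter} from $a$ to
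$b$, of stage $n+1$. It is a \emph{boundary} letter if $z\in Z'$, and an
\emph{interior} letter otherwise. Its class is that of $g(z)$, and the class of
a word is the product of the classes of its letters. As part of the induction,
a word $w$ has the same class as $\varphi(w)$. Hence a boundary letter $z$ has
the same class as the word $f(z)$.

An \emph{expansion} of a word $w$ is obtained by repeatedly replacing some
boundary letter $z$ by $f(z)$, zero or more times. To keep track of
occurrences, we use the planar forest of $w$. Its roots are the letters of $w$,
and the children of a boundary letter $z$ are the letters of $f(z)$, if any.
The stage decreases strictly from parent to child, so the forest is finite. We
regard an expansion as a list of nodes of this forest. Each interior node is a
leaf, and lies at or below exactly one node of each expansion.

A \emph{column} on $A\in\FF$ is an element $c\in Z(A)$, for some cell, such
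that at least one letter $c(s)$ is interior. An \emph{alignment} of a family
$(w_s)_{s\in A}$ of words from $a$ to $b$ is a choice of expansions of the
$w_s$ of the form
\[
c_1(s)c_2(s)\cdots c_m(s)\qquad(s\in A),
\]
where $m\geq0$ and each $c_j$ is a column. Its \emph{value} is the product
\[
g(c_1)\cdots g(c_m)\in X(a,b)(A),
\]
where each $g$ belongs to the appropriate cell. The letters of a column have a
common class. So all the $w_s$ have the same class, which is that of the value.

\textbf{Step II: two alignments of a family have the same value.} Let the
alignments be $(c_j)$ and $(c'_l)$. We use induction on the number of columns.
If the class of the $w_s$ is invertible, both values lie in a component which
is a point, and we are done. This includes the case of no columns.

Otherwise the class lacks a right inverse or a left inverse. By symmetry we may
assume that it has no right inverse. Note that if a product has a right
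inverse, so does each of its initial segments. List the interior nodes of the
forest of $w_s$ from left to right. Let $\lambda_s$ be the first at which the
product of the classes listed so far has no right inverse.

Let $j$ be least such that the class of $c_1\cdots c_j$ has no right inverse.
Expansion preserves classes, so $\lambda_s$ lies at or below the node $c_j(s)$,
for every $s$. In the same way there is an $l$ such that $\lambda_s$ lies at or
below $c'_l(s)$, for every $s$. Hence for each $s$ the nodes $c_j(s)$ and
$c'_l(s)$ are equal, or one is an ancestor of the other.

All letters in a column have the same stage. If $c_j$ had larger stage than
$c'_l$, every $c_j(s)$ would be a proper ancestor of $c'_l(s)$, and so a
boundary letter. This contradicts the definition of a column. The opposite
inequality is excluded in the same way. So the stages agree, and $c_j(s)$ and
$c'_l(s)$ are the same node for every $s$.

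Expand just the proper ancestors of this node in $w_s$, obtaining a word
$p_s\,c_j(s)\,q_s$. Each of the two alignments consists of an alignment of
$(p_s)$, the column $c_j$, and an alignment of $(q_s)$. Their values agree by
induction.

\textbf{Step III: the next stage.} Let $K_{n+1}(a,b)(A)$ be the set of
$A$-indexed families of words, in letters of stage at most $n+1$, which admit
an alignment. Let $\varphi$ be the value. This description also holds for
$K_0$, so by induction it holds at all earlier stages, and the new $\varphi$
extends the old one. Every single word is aligned by expanding it completely,
which also shows that $\varphi$ preserves its class. Alignments can be
concatenated, and their values then multiply.

It remains to check functoriality for $\psi:A'\to A$. Restrict an alignment of
$(w_s)$ along $\psi$. Each $\psi^*c_j$ either is still a column, or consists of
boundary letters. In the second case it lies in $Z'(A')$, because $Z'$ is full.
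We then replace it by an alignment of $f(\psi^*c_j)$, whose value is
$\varphi f(\psi^*c_j)=\psi^*g(c_j)$. The result is an alignment of
$(w_{\psi(s)})_{s\in A'}$ with value $\psi^*\varphi((w_s))$. Thus each
$K_{n+1}(a,b)$ is a simplicial complex, and $\varphi$ is an enriched functor.

\textbf{Step IV: the union.} Let $K:=\bigcup_nK_n$. Consider maps
$f:Z'\to K(a,b)$ and $g:Z\to X(a,b)$ with $\varphi f=g|_{Z'}$, where $Z'$ is a
full subcomplex of a finite complex $Z$. As $f$ lands in some $K_n$, these data
form a cell. Let $h$ send each vertex of $Z$ to its letter. Any $c\in Z(A)$
either is a column or expands to $f(c)$. Hence $h$ is a map $Z\to K(a,b)$ with
$\varphi h=g$. Likewise
\[
(z,0)\mapsto h(z),\qquad(z,1)\mapsto f(z)
\]
defines a homotopy $Z'\times E\{0,1\}\to K(a,b)$, since the image of a simplex
lying over $c\in Z'(A)$ expands to $f(c)$. Its composite with $\varphi$ is the
constant homotopy.

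Applying $\Ex$ to $u\varphi$, we see that every relative homotopy class of
$uK(a,b)\to uX(a,b)$, in any dimension $i\geq0$, is represented by compatible
maps from $\sd^r\partial\Delta[i]$ and $\sd^r\Delta[i]$ for some $r\geq1$. The
first of these is a full subcomplex of the second. By \S\ref{scomplex} we thus
obtain a pair $(f,g)$ as above. The lift $h$ and the homotopy show that the
class is trivial. So $\varphi$ is a weak equivalence.
\end{proof}

\begin{thm}\label{tcong}
Let $X$ be an $\SO$-category.
\begin{enumerate}
\item $X$ is represented by a category with one congruence if and only if all
components of its mapping spaces are contractible.
\item $X$ is represented by a category with two congruences if and only if its
identity components are contractible.
\item $X$ is always represented by a category with three congruences.
\end{enumerate}
\end{thm}

\begin{proof}
The nerve of an equivalence relation has contractible components. Conversely,
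under the condition in (a), $X$ is represented by $\pi_0X$ with equality as the
congruence. Part (c) is contained in Theorem \ref{tmain}, and the condition in
(b) is necessary by Theorem \ref{tobstr}.

Suppose that the identity components are contractible. By Proposition
\ref{pcollapse} we may assume that the invertible components of $X$ are points.
The same is then true of $RX$, since $R$ preserves coproducts and the point.
Proposition \ref{pcomplex} gives a weak equivalence $K\to RX$. The double
groupoids $DK(a,b)$ of Definition \ref{ddowker} form a category with two
congruences, with identities $(\Id_a,\{\Id_a\})$ and composition
\[
(v,\tau)(v',\tau'):=\bigl(vv',\ \{ww':w\in\tau,\ w'\in\tau'\}\bigr).
\]
The set on the right is a simplex, being the image of $\tau\times\tau'$. The
maps $\delta DK(a,b)\to K(a,b)$ of Lemma \ref{ldowker} respect composition.
Together with Lemma \ref{lR}, this shows that $DK$ represents $X$.
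\end{proof}

\section*{Appendix A: Homotopy classes on grids}

\begin{proof}[Proof of Lemma \ref{lgrid}]
Using $\Ex uL$ and \S\ref{scomplex}, represent the class by a map of symmetric
sets $(K,K')\to(L,x)$. Here $K$ is an iterated barycentric subdivision of the
$i$-simplex and $K'$ is its boundary. Fix an oriented homeomorphism of the
polyhedron $|K^<|$ with the $i$-cube, rescaled to $[0,N]^i$.

For $N$ large, each lattice point $v$ has the following property: the set of
points at sup-distance less than $1$ from $v$ lies in the open star of some
vertex $g(v)$ of $K$. Thus for any point $p$, all lattice points at distance
less than $1$ from $p$ are sent by $g$ to vertices of the carrier of $p$. Take
$p$ to be the center of a unit cube, or of a unit face in the boundary. This
shows that $g$ is a map $(J^i,\partial J^i)\to(K,K')$.

Linear extension on simplices gives a retraction of pairs
$(|uK|,|uK'|)\to(|K^<|,|K'^<|)$. By \S\ref{scomplex} it is a homotopy inverse
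of the inclusion. The composite
\[
[0,N]^i=|(J^<)^i|\xrightarrow{\ g\ }|uK|\longrightarrow|K^<|
\]
sends each point into its own carrier, so it is homotopic to the identity as a
map of pairs. Hence $J^i\to K\to L$ represents the given class.
\end{proof}

\section*{Appendix B: Collapsing invertible components}

The normal form used here rests on an overlap property of invertible words,
familiar from the theory of special monoids (see \cite{Zh}).

\begin{proof}[Proof of Proposition \ref{pcollapse}]
By \cite{DK}, every $\SO$-category is weakly equivalent to one, $Y$, in which
each category $Y_n$ is free and degeneracies of generators are generators.
Degeneracies then preserve the length of words. So each generator $x$ is
uniquely a degeneracy of a nondegenerate generator $\bar x$. For an isomorphism
$g$ of $\pi_0Y$, the component $Y_g$ is weakly equivalent to an identity
component, and so is contractible.

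\textbf{Step I: normal forms.} Call a word in $Y_n$ invertible if its class is.
If $pq$ and $qr$ are invertible, then $q$ has inverses on both sides, so $p$,
$q$ and $r$ are invertible. Thus the union of two invertible subwords which
overlap or abut is invertible. Each word therefore has a unique \emph{normal
form}
\begin{equation}\label{enormal}
v_0x_1v_1\cdots x_rv_r\qquad(r\geq0),
\end{equation}
where the $x_j$ are the occurrences of generators lying in no invertible
subword, and the $v_j$ are invertible words, possibly empty.

An expression \eqref{enormal}, with generators $x_j$ and invertible $v_j$, is a
normal form if and only if none of the words $x_jv_j\cdots x_l$ with $j\leq l$
is invertible. Indeed, an invertible subword containing some $x_j$ can be
enlarged to include the whole of the two $v$'s at its ends, and these can then
be cancelled. This criterion involves only the classes of the $x_j$ and $v_j$.

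Let $Y'$ be the quotient of $Y$ by the congruence generated, in each dimension,
by identifying invertible words of the same class. This congruence is preserved
by the simplicial operators. An invertible subword of \eqref{enormal} lies
inside some $v_j$. By the criterion, replacing it with another of the same
class again gives a normal form. So two words are identified in $Y'$ exactly
when their normal forms have the same $x_j$ and the same classes of the $v_j$.
In particular, the invertible components of $Y'$ are points.

\textbf{Step II: a filtration.} We show that $Y(a,b)\to Y'(a,b)$ is a weak
equivalence. Define the \emph{type} of \eqref{enormal} to be
$(\bar x_1,\dots,\bar x_r;g_0,\dots,g_r)$, where $g_j$ is the class of $v_j$.
Define its \emph{weight} to be the natural sum of the ordinals $\omega^{d_j}$,
where $d_j:=\dim\bar x_j$. For each type which occurs there is a map
\begin{gather*}
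\prod_{j=1}^r\Delta[d_j]\times\prod_{j=0}^rY_{g_j}\longrightarrow Y(a,b),\\
\bigl((s_j),(v_j)\bigr)\longmapsto
v_0(s_1^*\bar x_1)v_1\cdots(s_r^*\bar x_r)v_r.
\end{gather*}
The simplices for which all $s_j$ are surjective map bijectively onto the
simplices of that type. The others form the subcomplex
$\partial\times\prod_jY_{g_j}$, where $\partial$ is the boundary of
$\prod_j\Delta[d_j]$. They map to simplices of smaller weight. Indeed, letters
of the $v_j$ never contribute to the weight, and if $s_j$ is not surjective,
every letter $x$ of $s_j^*\bar x_j$ has $\dim\bar x<d_j$.

It follows that the simplices of weight at most $\alpha$ form a simplicial
subset. It is obtained from the simplices of weight less than $\alpha$ by a
pushout along the coproduct, over the types of weight $\alpha$, of the
inclusions
\[
\partial\times\prod_jY_{g_j}\ \subseteq\
\prod_j\Delta[d_j]\times\prod_jY_{g_j}.
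\]
By Step I, $Y'(a,b)$ has the same description with each $Y_{g_j}$ replaced by a
point, and the quotient map respects these pushouts. Since the $Y_{g_j}$ are
contractible, the gluing lemma and transfinite induction on $\alpha$ complete
the proof.
\end{proof}

\end{document}
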